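\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sig}{{\sigma}}
\newcommand{\la}{{\lambda}}
\newcommand{\te}{{\theta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Berry--Esseen theorem for Markov shifts]{An elementary proof of the non-uniform Berry--Esseen theorem for Markov shifts}
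\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hafouta's non-uniform Berry--Esseen theorem for sums $S_n=\sum_{j=0}^{n-1}f_j(\dots,X_{j-1},X_j,X_{j+1},\dots)$ over a mixing inhomogeneous Markov chain. The variance of $S_n$ may diverge arbitrarily slowly. The proof combines Lindeberg's method with a squaring inequality for characteristic functions. It needs no transfer operators, no perturbation theory and no reduction to one sided shifts. The four cases of the original theorem all follow from one inequality for a finite sum. We also gain one power in the weight, and in one of the cases the rate improves to the optimal one.
\end{abstract}

\maketitle

\section{Introduction}
Consider a sum $S_n$ of independent centered random variables $Y_1,\dots,Y_n$, with standard deviation $\sig_n$. If the Lyapunov ratio $L_n=\sig_n^{-3}\sum_j\bbE|Y_j|^3$ tends to zero, then the distribution function $F_n$ of $S_n/\sig_n$ converges to the standard normal distribution function $\Phi$.

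\subsection{Rates for independent summands}
The Berry--Esseen theorem bounds $|F_n-\Phi|$ by $CL_n$, and its non-uniform version, due to Nagaev and Bikelis, reads
$$
|F_n(x)-\Phi(x)|\leq CL_n(1+|x|)^{-3},
$$
see \cite[Ch.~V]{Pe}. When $\sum_j\bbE|Y_j|^3=O(\sig_n^2)$ the rate is $\sig_n^{-1}$, which cannot be improved in general. The decay in $x$ allows one to integrate the estimate, for example in order to compare moments.

\subsection{Weakly dependent summands}
\subsubsection{\textbf{Stationary sequences}}
The rate $n^{-1/2}$ was obtained by Nagaev \cite{Na} and Bolthausen \cite{Bo} for classes of Markov chains, by Rio \cite{Ri} for bounded uniformly mixing sequences and by Jirak \cite{J1} for Bernoulli shifts. For general exponentially strongly mixing sequences Tikhomirov \cite{Ti} obtained it up to a logarithmic factor. Very recently Jirak \cite{J2} proved optimal non-uniform bounds for stationary functions of iid variables under a sharp polynomial dependence condition.

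\subsubsection{\textbf{Nonstationary sequences and Markov shifts}}
Without stationarity $\sig_n$ can diverge at any speed. Dolgopyat and Hafouta proved that the rate $\sig_n^{-1}$ persists for uniformly elliptic chains \cite{DH1} and for sequences of expanding maps \cite{DH2}. Hafouta \cite[Theorem 2.21]{H1} then obtained non-uniform bounds for functions of the whole path of a mixing inhomogeneous chain. That theorem is the subject of this paper. The other results of \cite{H1} (Wasserstein rates, large deviations, Livsic theory) are not treated here.

The proof in \cite{H1}, which is the only one we know of, has several layers. The summands are first replaced by one sided ones, either by a version of Sinai's lemma or by one of two re-centering and truncation schemes. A sequential complex Perron--Frobenius theorem from \cite{DH2} is then applied to perturbed transfer operators, and the derivatives of the resulting pressure functions are estimated block by block. These estimates are fed into the main theorem of \cite{H2}, which rests on Edgeworth expansions for derivatives of characteristic functions. Finally, the bound is carried back to the two sided sum. The case of bounded functions $f_j(X_j)$ of a $\phi$-mixing chain is treated with the same operator method in \cite{HW}.

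\subsection{The present proof and its sources}
We use none of these layers. Apart from textbook Fourier inversion, we quote only the Riesz--Thorin theorem and the Burkholder and Rosenthal inequalities. There are three steps.
\begin{enumerate}
\item Lindeberg's method gives the optimal rate for smooth test functions, on every union of consecutive blocks (Proposition \ref{Smooth}). Since the third derivative may grow polynomially, this also controls the tails.
\item If at a given small frequency the characteristic functions of $m$ disjoint pieces of the sum have modulus at most $1/8$, then that of the whole sum has modulus at most $2^{-\sqrt m/2}$ (Lemma \ref{Square}). This replaces the spectral gap, and strong mixing is enough for it. The pieces are supplied by step (1).
\item Cutting the sum into two independent parts changes its characteristic function at $\tau$ by only $O(\tau^2)$. We can therefore afford about $\sig_n^{1/2}$ cuts. A first order expansion of the resulting product reduces the theorem to step (1).
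\end{enumerate}

Several of the ingredients are known. Step (1) uses Gordin's martingale approximation \cite{Go}, and Lindeberg's method with a telescoped second derivative, as in Rio \cite{Ri} and Dedecker, Merlev\`ede and Rio \cite{DMR}. Blocks with variance of order one are used in \cite{DH1,H1}. Jirak \cite{J1} bounds characteristic functions by combining conditional independence with normal approximation on intermediate blocks. The recursion in step (2) is of the usual multiscale type; compare the Cantor-like blocks of \cite{MPR}. The expansion in step (3) is the first term of Bergstr\"om's expansion \cite{Be}. The closest work in its overall plan is \cite{J2}, which also passes from a smooth metric to non-uniform bounds. It does so by resampling independent innovations, randomized concentration and an induction, and it does not cover the present setting.

\section{Preliminaries and main results}

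\subsection{Mixing and approximation coefficients}
Throughout, $(X_j)_{j\in\bbZ}$ is a Markov chain with arbitrary state spaces, $\cF_{u,v}=\sig\{X_j:u\leq j\leq v\}$ and $\bbE_u=\bbE[\,\cdot\,|\cF_{u,\infty}]$. We write $\|\cdot\|_p$ for the $L^p$ norm. Following \cite{H1}, put
$$
\varpi_{q,p}(r)=\sup_j\,\sup\left\{\|\bbE_{j+r}U-\bbE U\|_p:\ U\text{ is }\cF_{-\infty,j}\text{-measurable},\ \|U\|_q\leq1\right\}.
$$
The smallest of these coefficients is $\varpi_{\infty,1}$, which is comparable to the strong mixing coefficient, while $\varpi_{2,2}$ is the $\rho$-mixing coefficient. For a function $g$ of the path of the chain and $\delta\in(0,1)$, put
$$
\|g\|_{j,a,s,\delta}=\|g\|_a+\sup_{r\geq0}\delta^{-r}\left\|g-\bbE[g|\cF_{j-r,j+r}]\right\|_s.
$$
Let $f_j=f_j(\dots,X_{j-1},X_j,X_{j+1},\dots)$, $j\geq0$, be real valued. Centering at most doubles the above norms, so we assume that $\bbE f_j=0$. For an interval $I$ of integers let $S_I=\sum_{j\in I}f_j$ and $\sig_I=\|S_I\|_2$. Finally, let
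$$
S_n=S_{[0,n)},\qquad \sig_n=\|S_n\|_2,\qquad F_n(x)=\bbP(S_n\leq x\sig_n).
$$

\subsection{Moment and mixing assumptions}
Fix a real number $k\geq3$ and $\delta\in(0,1)$. We will need \textbf{one} of the next three assumptions.

\begin{assumption}\label{A1}
$\varpi_{\infty,1}(r)$ decays exponentially, and $\sup_j\|f_j\|_{j,a,1,\delta}<\infty$ for some $k<a\leq\infty$.
\end{assumption}

\begin{assumption}\label{A2}
$\varpi_{2,2}(r)\to0$ and $\sup_j\|f_j\|_{j,k,k,\delta}<\infty$.
\end{assumption}

\begin{assumption}\label{A3}
$\varpi_{\infty,1}(r)$ decays exponentially. For some $k<a\leq\infty$, $0\leq\zeta\leq1$ and $\ve,c>0$ we have $\|f_j\|_{j,a,1,\delta}=O((j+1)^\zeta)$ and, for large $n$,
$$
\sig_n\geq cn^\beta,\qquad \beta=\zeta+\frac\ve2+\frac{(1+\zeta)k}{a-k}.
$$
\end{assumption}

The first two are accompanied by a Lyapunov condition along blocks.

\begin{assumption}\label{A4}
$\sig_n\to\infty$, and there is $K$ such that for all large $n$ the interval $[0,n)$ has a partition into intervals $B_1,\dots,B_N$ with
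$$
\max_j\sig_{B_j}^2\leq K\quad\text{and}\quad\sum_{j=1}^N\left(1+\bbE|S_{B_j}|^k\right)\leq K\sig_n^2 .
$$
\end{assumption}

\subsection{Optimal CLT rates}

\begin{theorem}\label{BE}
Under Assumption \ref{A4} together with one of Assumptions \ref{A1} or \ref{A2}, set $R_n=\sig_n^{-1}$. Under Assumption \ref{A3}, set $R_n=\sig_n^{-\ve(1-\ve)/2}$. In each case the following hold for all $n$ with $\sig_n>0$, with constants independent of $n$.
\vskip0.1cm
(i) $\sup_{x\in\bbR}(1+|x|)^k|F_n(x)-\Phi(x)|\leq CR_n$.
\vskip0.1cm
(ii) $\|F_n-\Phi\|_{L^q(dx)}\leq C_qR_n$ for every $q>1/k$.
\vskip0.1cm
(iii) If $0\leq s\leq k$ and $h$ is absolutely continuous with $H_s(h)=\int\frac{|h'(x)|}{1+|x|^s}dx<\infty$, then
$$
\Big|\bbE h(S_n/\sig_n)-\int h\,d\Phi\Big|\leq CH_s(h)R_n.
$$
\end{theorem}

\begin{remark}
With $k=k_0$ this contains \cite[Theorem 2.21]{H1}, where (i) and (iii) are stated with powers up to $k_0-1$. The hypotheses are compared in Appendix \ref{App}. One point needs care. A bound on $\zeta$ is not displayed in \cite[Assumption 2.7]{H1}, but Remarks 3.7 and 6.2 of that paper describe the assumption as having $\zeta<1$, and we follow them. Without any such bound the statement is false, as shown in the appendix. A rate valid for every $\zeta\geq0$ is given in \eqref{allzeta}.
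\end{remark}

Theorem \ref{BE} will be deduced from the following inequality, in which $n$ is fixed and we write $S=S_n$, $\sig=\sig_n$, $F=F_n$.

\begin{theorem}\label{Main}
Let $3\leq k\leq b<\infty$, $K\geq1$ and $\delta\in(0,1)$. Suppose that:
\vskip0.1cm
(a) $\bbE f_j=0$ and $\|f_j\|_{j,b,b,\delta}\leq K$ for $0\leq j<n$;
\vskip0.1cm
(b) either $b>k$ and $\varpi_{\infty,1}(r)\leq K\delta^r$, or $b=k$ and $\varpi_{2,2}(r)\leq K\delta^r$, for all $r\geq1$;
\vskip0.1cm
(c) $[0,n)$ is partitioned into intervals $B_1,\dots,B_N$ (the blocks) with $\sig_{B_j}^2\leq K$ and $N\leq K\sig^2$.
\vskip0.1cm
\noindent Then, with $C=C(k,b,K,\delta)$,
\begin{equation}\label{main}
|F(x)-\Phi(x)|\leq\frac{C\la}{(1+|x|)^k}\quad\text{for all }x,\qquad\text{where}\quad\la=\sig^{-3}\sum_{j=1}^N\left(1+\bbE|S_{B_j}|^k\right).
\end{equation}
\end{theorem}

\section{Basic estimates and reduction to a finite sum}\label{Basic}
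In Sections \ref{Loc} and \ref{MartSec} we assume only conditions (a) and (b) of Theorem \ref{Main}, and we put $f_j=0$ for $j\notin[0,n)$. The constants $C,c>0$ and $\te\in(0,1)$ may change from line to line. They depend only on $k,b,K,\delta$ and on the exponents under discussion. We abbreviate $S_{u,v}=S_{[u,v)}$, allowing infinite endpoints. For complex variables, $\Cov(U,V)=\bbE[UV]-\bbE U\,\bbE V$.

\subsection{Locality and the cost of a cut}\label{Loc}
The Markov property says that for $u\leq v$ the $\sig$-algebras $\cF_{-\infty,v}$ and $\cF_{u,\infty}$ are conditionally independent given $\cF_{u,v}$. In particular, for $u\leq v\leq w\leq\infty$,
\begin{equation}\label{markov}
U\text{ is }\cF_{-\infty,v}\text{-measurable}\ \Longrightarrow\ \bbE[U|\cF_{u,w}]\text{ is }\cF_{u,v}\text{-measurable},
\end{equation}
and the same holds with time reversed.

If $\mathcal G\supset\cF_{j-r,j+r}$ then $\|f_j-\bbE[f_j|\mathcal G]\|_b\leq2K\delta^r$. Summing geometric series, we get
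\begin{equation}\label{loc}
\left\|S_{u,v}-\bbE[S_{u,v}|\cF_{u-r,v+r}]\right\|_b\leq C\te^r,\qquad r\geq0.
\end{equation}

Call $(q,p)$ \emph{admissible} if $1<p<q<\infty$, or if $1<p=q<\infty$ and $b=k$. The map $U\mapsto\bbE_{j+r}U-\bbE U$ has norm at most $2$ on every $L^s$, $1\leq s\leq\infty$. Riesz--Thorin interpolation between this bound and (b) gives
\begin{equation}\label{mix}
\varpi_{q,p}(r)\leq C\te^r\quad\text{for admissible }(q,p)\text{ and }r\geq0.
\end{equation}
Taking $(q,p)=(3,3/2)$, we see that if $U$ is $\cF_{-\infty,j}$-measurable and $V$ is $\cF_{j+r,\infty}$-measurable then
\begin{equation}\label{cov}
|\Cov(U,V)|\leq C\te^r\|U\|_3\|V\|_3.
\end{equation}

\begin{lemma}\label{Cut}
For all integers $u<v<w$ and all $\tau\in\bbR$,
$$
\left|\Cov\left(e^{i\tau S_{u,v}},e^{i\tau S_{v,w}}\right)\right|\leq C\tau^2\quad\text{and}\quad|\Cov(S_{u,v},S_{v,w})|\leq C.
$$
\end{lemma}

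\begin{proof}
The first covariance equals $\sum_{u\leq j<v\leq\ell<w}\Cov(U_j,V_\ell)$, where
$$
U_j=e^{i\tau S_{u,j+1}}-e^{i\tau S_{u,j}},\qquad V_\ell=e^{i\tau S_{\ell,w}}-e^{i\tau S_{\ell+1,w}}.
$$
Both variables have $L^3$ norm at most $K|\tau|$. Let $r=\lfloor(\ell-j-1)/3\rfloor$. By \eqref{loc}, up to errors $C|\tau|\te^r$ in $L^3$, they are measurable with respect to $\cF_{-\infty,j+1+r}$ and $\cF_{\ell-r,\infty}$, respectively. Thus \eqref{cov} gives $|\Cov(U_j,V_\ell)|\leq C\tau^2\te^r$, which we sum over $j<v\leq\ell$. For the second bound divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

Consequently, if an interval $I$ is partitioned into intervals $I_1,\dots,I_m$, then
\begin{equation}\label{var}
\Big|\sig_I^2-\sum_{\nu=1}^m\sig_{I_\nu}^2\Big|\leq C(m-1).
\end{equation}

\subsection{A martingale approximation and moment estimates}\label{MartSec}
For $I=[u,v)$ set
$$
M_I=M_{u,v}=\bbE_uS-\bbE_vS.
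$$
This is additive in $I$, it is $\cF_{u,\infty}$-measurable, and $\bbE_vM_{u,v}=0$. So consecutive intervals give reverse martingale differences. Let $\ka=(k+b)/2$.

\begin{lemma}\label{Mart}
(i) $\|M_{u,v}-S_{u,v}\|_\ka\leq C$. In particular $\|M_{\ell,\ell+1}\|_\ka\leq C$.
\vskip0.1cm
(ii) If $(q,p)$ is admissible and $2q\leq b$, then for $r\geq0$,
$$
\left\|\bbE_{v+r}M_{u,v}^2-\bbE M_{u,v}^2\right\|_p\leq C\te^r\left(1+\|M_{u,v}\|_{2q}\right)^2.
$$
\end{lemma}

\begin{proof}
(i) We have $\bbE_uS-S_{u,\infty}=(\bbE_uS_{u,\infty}-S_{u,\infty})+\sum_{j<u}\bbE_uf_j$. The first term is bounded in $L^b$ by \eqref{loc}. For $j<u$ replace $f_j$ by $\bbE[f_j|\cF_{j-r,j+r}]$ with $r=\lfloor(u-j)/2\rfloor$, and apply \eqref{mix} to the pair $(b,\ka)$. This gives $\|\bbE_uf_j\|_\ka\leq C\te^r$. Hence $\|\bbE_uS-S_{u,\infty}\|_\ka\leq C$ for every $u$.

(ii) Let $r'=\lfloor r/3\rfloor$ and split $S$ at $v+r'$. By \eqref{loc}, $\|S-A-A'\|_b\leq C\te^{r'}$, where $A$ is $\cF_{-\infty,v+2r'}$-measurable and $A'$ is $\cF_{v,\infty}$-measurable. Now $(\bbE_u-\bbE_v)A'=0$, and $M'=(\bbE_u-\bbE_v)A$ is $\cF_{-\infty,v+2r'}$-measurable by \eqref{markov}. Therefore $\|M_{u,v}-M'\|_{2q}\leq C\te^{r'}$, and so $\|M_{u,v}^2-M'^2\|_q\leq C\te^{r'}(1+\|M_{u,v}\|_{2q})$. It remains to apply \eqref{mix} to $M'^2$.
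\end{proof}

Recall the Burkholder and Rosenthal inequalities \cite[Theorems 2.10 and 2.12]{HH}, the first combined with Minkowski's inequality. For martingale differences $d_j$ with respect to a filtration $(\mathcal G_j)$,
\begin{equation}\label{burk}
\Big\|\sum d_j\Big\|_k^2\leq C_k\sum\|d_j\|_k^2,\qquad
\Big\|\sum d_j\Big\|_k\leq C_k\Big\|\sum\bbE[d_j^2|\mathcal G_{j-1}]\Big\|_{k/2}^{1/2}+C_k\Big(\sum\|d_j\|_k^k\Big)^{1/k}.
\end{equation}
The next lemma is needed only under Assumption \ref{A3}.

\begin{lemma}\label{Mom}
If $b>k$ then $\|S_I\|_k\leq C(\sig_I+n^{1/k})\ln(2n)$ for every interval $I\subset[0,n)$.
\end{lemma}

\begin{proof}
Let $d_\ell=M_{\ell,\ell+1}$. By Lemma \ref{Mart} with $(q,p)=(\ka/2,k/2)$, there is $1\leq r\leq C\ln(2n)$ such that $\|\bbE_{\ell+r}d_\ell^2-\bbE d_\ell^2\|_{k/2}\leq1/n$ for all $\ell$. Split $M_I=\sum_{\ell\in I}d_\ell$ according to the residue of $\ell$ modulo $r$. Since $\sum_{\ell\in I}\bbE d_\ell^2=\|M_I\|_2^2$, Rosenthal's inequality bounds the $L^k$ norm of each of the $r$ parts by $C(\|M_I\|_2+n^{1/k})$. Now use Lemma \ref{Mart} (i).
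\end{proof}

\subsection{Proof of Theorem \ref{BE} relying on Theorem \ref{Main}}
In (i) we may assume that $n$ is large, since Markov's inequality takes care of any finite number of $n$'s. By H\"older's inequality, for every $1\leq b<a$ there is $\delta'<1$ such that $\|g\|_{j,b,b,\delta'}\leq C\|g\|_{j,a,1,\delta}$. So Assumption \ref{A1} gives (a) and (b) with any $b\in(k,a)$. By \eqref{markov} we have $\varpi_{2,2}(r+r')\leq\varpi_{2,2}(r)\varpi_{2,2}(r')$, so Assumption \ref{A2} gives (a) and (b) with $b=k$. In both cases Assumption \ref{A4} gives (c) and $\la\leq K\sig_n^{-1}$, and (i) follows.

Now let Assumption \ref{A3} hold. Divide $f_0,\dots,f_{n-1}$ by $n^\zeta$. This does not change $F_n$, and now $\sig=n^{-\zeta}\sig_n\to\infty$. Conditions (a) and (b) hold for every $b\in(k,a)$, uniformly in $n$. Form blocks from left to right, closing each one as soon as its variance exceeds $C+1$, where $C$ is the constant in \eqref{var}. The last block may be incomplete. The variances of the blocks are bounded, and $N\leq\sig^2+1$ by \eqref{var}, so (c) holds. Lemma \ref{Mom}, with $k$ replaced by any $k'\in(k,a)$ and with $b\in(k',a)$, gives $\|S_{B_j}\|_k\leq Cn^{1/k'}\ln(2n)$. Taking $1/k'$ close to $1/a$, we obtain from Theorem \ref{Main} that for every $\eta>0$,
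\begin{equation}\label{allzeta}
\sup_x(1+|x|)^k|F_n(x)-\Phi(x)|\leq C_\eta\, n^{\zeta+k/a+\eta}\sig_n^{-1}.
\end{equation}
So far we have not used that $\zeta\leq1$. Put $y=k/a$ and $\gamma=\ve(1-\ve)/2\leq1/8$. As $\sig_n\geq cn^\beta$, it suffices to check that $(1-\gamma)\beta>\zeta+y$. This is clear if $\gamma\leq0$. Otherwise, using $\beta\geq\zeta+\ve/2+(1+\zeta)y$ and $\zeta+y-\zeta y\leq1$, we get
$$
(1-\gamma)\beta-\zeta-y\geq(1-\gamma)\frac\ve2-\gamma(\zeta+y-\zeta y)+(1-2\gamma)\zeta y\geq(1-\gamma)\frac\ve2-\gamma=\frac\ve2(\ve-\gamma)>0.
$$
This proves (i). Part (ii) follows by integration. Part (iii) follows from (i) and the identity $\int h\,d(F_n-\Phi)=-\int h'(F_n-\Phi)\,dx$, which holds by Fubini's theorem because both laws have finite $k$-th moments. \qed

\section{Optimal rates for smooth test functions}
From now on all the conditions of Theorem \ref{Main} are in force, and $Z$ is a standard normal variable independent of the chain. By (c) and \eqref{var},
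\begin{equation}\label{sizes}
cN\leq\sig^2\leq CN,\qquad \la\geq cN^{-1/2}.
\end{equation}
Let $w_j=1+\|S_{B_j}\|_k$ and $\mu=(N^{-1}\sum_jw_j^k)^{1/k}\geq1$. For a union $I$ of consecutive blocks and $h\in C^3(\bbR)$, put
$$
\la_I=\sig^{-3}\mu^{k-3}\sum_{B_j\subset I}w_j^3,\qquad [h]=\sup_y\frac{|h'''(y)|}{(1+|y|)^{k-3}}.
$$
Then $\la_I$ is additive in $I$, and $\la_{[0,n)}\leq\sig^{-3}N\mu^k\leq C\la$ by Jensen's inequality.

\begin{proposition}\label{Smooth}
If $[h]<\infty$ then $\left|\bbE h(S_I/\sig)-\bbE h(\sig_IZ/\sig)\right|\leq C[h]\la_I$.
\end{proposition}

\begin{proof}
We may assume that $[h]\leq1$. Let $g(y)=\sig^3h(y/\sig)$, so that $|g'''(y)|\leq\om(y):=(1+|y|/\sig)^{k-3}$. We have to bound $|\bbE g(S_I)-\bbE g(\sig_IZ)|$ by $C\mu^{k-3}\sum_{B_j\subset I}w_j^3$. The two variables have the same mean and variance, so we may also assume that $g(0)=g'(0)=g''(0)=0$.

Let $D_j=M_{B_j}$. By Lemma \ref{Mart} (i) and Burkholder's inequality,
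\begin{equation}\label{kmom}
\|D_j\|_k\leq Cw_j,\qquad \|M_I\|_k^2+\|S_I\|_k^2\leq C\sum_{B_j\subset I}w_j^2\leq C\sig^2\mu^2.
\end{equation}
In particular $\|M_J\|_k\leq2\|S\|_k\leq C\sig\mu$ for every interval $J$. Thus each random variable $Y$ at which $\om$ is evaluated below satisfies $\|Y\|_k\leq C\sig\mu$, and hence
\begin{equation}\label{weight}
\|\om(Y)\|_{k/(k-3)}\leq C\mu^{k-3}.
\end{equation}
When $k=3$ this is the $L^\infty$ norm and $\om=1$.

\emph{Passing to the martingale.} We have $|g(y)-g(z)|\leq|y-z|(|y|+|z|)^2\om(|y|+|z|)$. By H\"older's inequality, Lemma \ref{Mart} (i), \eqref{kmom} and \eqref{weight}, replacing $S_I$ by $M_I$ and $\sig_IZ$ by $\|M_I\|_2Z$ costs at most $C\mu^{k-3}\sum_{B_j\subset I}w_j^2$.

\emph{Replacing one block.} Write $I=[u,v)$ and $B_j=[u_j,u_{j+1})$. Let $g_j(y)=\bbE g(y+\|M_{u,u_j}\|_2Z)$. Since $\|M_{u,u_j}\|_2\leq\sig$, we have $|g_j'''|\leq C\om$. As $u_j$ runs from $u$ to $v$, the quantity $\bbE g_j(M_{u_j,v})$ runs from $\bbE g(M_I)$ to $\bbE g(\|M_I\|_2Z)$. By orthogonality of the $D_j$, its successive differences are
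$$
\bbE g_j(R+D_j)-\bbE g_j(R+\|D_j\|_2Z),\qquad R=M_{u_{j+1},v}.
$$
Expand both terms around $R$ to second order. The linear terms vanish because $\bbE_{u_{j+1}}D_j=0$. By \eqref{weight} the remainders are $O(w_j^3\mu^{k-3})$. The quadratic terms contribute one half of
$$
\Cov\left(D_j^2,g_j''(R)\right)=\sum_{\ell=u_{j+1}}^{v-1}\bbE\Big[\left(\bbE_\ell D_j^2-\bbE D_j^2\right)\left(g_j''(M_{\ell,v})-g_j''(M_{\ell+1,v})\right)\Big].
$$
The second factor is at most $C|M_{\ell,\ell+1}|\,\om(|M_{\ell,v}|+|M_{\ell+1,v}|)$ in absolute value. Define $p$ by $\frac1p+\frac1\ka+\frac{k-3}k=1$. Then $1<p\leq k/2$, with equality only if $b=k$, so $(k/2,p)$ is admissible. By H\"older's inequality, Lemma \ref{Mart} and \eqref{weight}, the $\ell$-th term is $O(\te^{\ell-u_{j+1}}w_j^2\mu^{k-3})$. Summing over $\ell$ and $j$ completes the proof.
\end{proof}

\section{Decay of the characteristic function}
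\subsection{A squaring inequality}

\begin{lemma}\label{Square}
There is a constant $\tau_0>0$ with the following property. If $|\tau|\leq\tau_0$ and $[0,n)$ contains $m$ disjoint intervals $I$ with $|\bbE e^{i\tau S_I}|\leq1/8$, then $|\bbE e^{i\tau S}|\leq2^{-\sqrt m/2}$.
\end{lemma}

\begin{proof}
Let $|\tau|\leq1$. For $u<v$ define
$$
\rho(u,v)=\sup\left|\bbE\left[Ue^{i\tau S_J}V\right]\right|.
$$
The supremum is over all intervals $J\supset[u,v)$ and all complex $U,V$ with $|U|,|V|\leq1$, measurable with respect to $\cF_{-\infty,u}$ and $\cF_{v,\infty}$, respectively. We claim that for $r\geq1$,
\begin{align}
\rho(u,v)&\leq\left|\bbE e^{i\tau S_{u,v}}\right|+Cr|\tau|+C\te^r&&\text{if }v-u>2r,\label{start}\\
\rho(u,v')&\leq\rho(u,v)\rho(u',v')+C\te^r&&\text{if }u<v,\ v+5r\leq u'<v'.\label{step}
\end{align}

To prove \eqref{start}, cut $J$ at $u$ and $v$, and discard $r$ summands at each end of the middle part. By \eqref{loc}, up to errors $Cr$ in $L^1$, the three sums are measurable with respect to $\cF_{-\infty,u}$, $\cF_{u+r,v-r}$ and $\cF_{v,\infty}$. Two applications of \eqref{cov} then factor the expectation into three, up to $C\te^r$. The outer factors have modulus at most $1$, and the middle one is within $Cr|\tau|$ of $\bbE e^{i\tau S_{u,v}}$.

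To prove \eqref{step}, take $J,U,V$ as in the definition of $\rho(u,v')$. Cut $J$ at $v+r$ and $u'-r$ into $J_1,J_2,J_3$. By \eqref{loc}, at a cost $C\te^r$ we may replace the three sums by real variables $A_1,A_2,A_3$ which are measurable with respect to $\cF_{-\infty,v+2r}$, $\cF_{v,u'}$ and $\cF_{u'-2r,\infty}$. Let
$$
\tilde U=\bbE[Ue^{i\tau A_1}|\cF_{v,u'}],\qquad\tilde V=\bbE[e^{i\tau A_3}V|\cF_{v,u'}].
$$
By \eqref{markov}, $\tilde U$ is $\cF_{v,v+2r}$-measurable and $\tilde V$ is $\cF_{u'-2r,u'}$-measurable. Conditional independence given $\cF_{v,u'}$, followed by \eqref{cov}, yields
$$
\left|\bbE\left[Ue^{i\tau(A_1+A_2+A_3)}V\right]\right|\leq\bbE\big[|\tilde U||\tilde V|\big]\leq\bbE|\tilde U|\,\bbE|\tilde V|+C\te^r.
$$
Write $|\tilde U|=\tilde UV'$, where $V'$ is $\cF_{v,u'}$-measurable and $|V'|=1$. Since $J_1\supset[u,v)$,
$$
\bbE|\tilde U|=\bbE[Ue^{i\tau A_1}V']\leq\rho(u,v)+C\te^r.
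$$
In the same way $\bbE|\tilde V|\leq\rho(u',v')+C\te^r$, and \eqref{step} follows.

With $C,\te$ as in \eqref{start} and \eqref{step}, fix $r_0$ such that $C\te^{3^dr_0}\leq\frac14\cdot4^{-2^d}$ for all integers $d\geq0$. Each of the given intervals satisfies $7/8\leq|\tau|\,\bbE|S_I|\leq K|\tau||I|$. Choose $\tau_0$ so small that this forces $|I|\geq5r_0$, and that $Cr_0\tau_0\leq1/16$. For $3^d\leq m$, let $\rho_d$ be the largest value of $\rho$ on the convex hull of $3^d$ successive given intervals. By \eqref{start}, $\rho_0\leq1/4$. Using the middle third of $3^{d+1}$ successive intervals as the gap in \eqref{step}, we get
$$
\rho_{d+1}\leq\rho_d^2+\tfrac14\cdot4^{-2^d}.
$$
By induction, $\rho_d\leq\frac12\cdot2^{-2^d}$. If $3^d\leq m<3^{d+1}$, then $2^d\geq\sqrt m/2$ and $|\bbE e^{i\tau S}|\leq\rho_d$.
\end{proof}

\subsection{Grouping the blocks}\label{Group}
Let $W=S/\sig$ and $\varphi(t)=\bbE e^{itW}$. Given $1\leq m\leq N$, group the blocks into $m$ consecutive intervals $I_1,\dots,I_m$, each containing at most $2N/m$ blocks. Put
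$$
W_\nu=S_{I_\nu}/\sig,\quad s_\nu=\|W_\nu\|_2,\quad\varphi_\nu(t)=\bbE e^{itW_\nu},\quad\gamma_\nu(t)=e^{-s_\nu^2t^2/2},\quad\Delta_\nu=\varphi_\nu-\gamma_\nu.
$$
By \eqref{var}, \eqref{sizes}, Lemma \ref{Cut} and Proposition \ref{Smooth} (applied to $\cos ty$ and $\sin ty$), there is a constant $C_1\geq1$ such that
\begin{equation}\label{group}
s_\nu^2\leq\frac{C_1}m,\qquad\Big|\sum_\nu s_\nu^2-1\Big|\leq\frac{C_1m}N,\qquad\Big|\varphi(t)-\prod_\nu\varphi_\nu(t)\Big|\leq\frac{C_1mt^2}N,\qquad\sum_\nu|\Delta_\nu(t)|\leq C_1\la|t|^3.
\end{equation}

\begin{proposition}\label{Decay}
There is a constant $c_*>0$ such that $|\varphi(t)|\leq Ce^{-c|t|}$ for $|t|\leq c_*/\la$.
\end{proposition}

\begin{proof}
We may assume that $t^2\geq24$. Take $m=\lfloor t^2/24\rfloor$. By \eqref{sizes} we have $|t|\leq Cc_*\sqrt N$, so $m\leq N/(2C_1)$ and $|t|/\sig\leq\tau_0$ if $c_*$ is small. Then $\sum s_\nu^2\geq1/2$, and so at least $m/(4C_1)$ indices satisfy $s_\nu^2\geq1/(4m)$. For these indices $\gamma_\nu(t)\leq e^{-3}<1/16$. On the other hand, $|\Delta_\nu(t)|>1/16$ for at most $16C_1\la|t|^3\leq16C_1c_*t^2$ indices, which is at most $m/(8C_1)$ if $c_*$ is small. Hence $|\varphi_\nu(t)|\leq1/8$ for at least $m/(8C_1)$ indices. Apply Lemma \ref{Square} with $\tau=t/\sig$.
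\end{proof}

\section{Non-uniform estimates: proof of Theorem \ref{Main}}
\subsection{Large values of $x$}
Fix a smooth function $0\leq\chi\leq1$ which vanishes on $[-\frac14,\frac14]$ and equals $1$ outside $(-\frac12,\frac12)$. For $|x|\geq1$ let $\chi_x(y)=\chi(y/x)$. Its third derivative is $O(|x|^{-3})$ and vanishes for $|y|\leq|x|/4$, so $[\chi_x]\leq C|x|^{-k}$. By Proposition \ref{Smooth},
$$
|F(x)-\Phi(x)|\leq\bbE\chi_x(W)+\bbE\chi_x(Z)\leq C\la|x|^{-k}+2\bbE\chi_x(Z)\leq C\la|x|^{-k}+C|x|^{-5k}.
$$
This proves \eqref{main} when $|x|^k\geq\max(1,\la^{-1/4})$. If $\la\geq1$, the remaining case $|x|<1$ is trivial. We therefore assume that $\la<1$, and it is enough to show that for all $x$,
\begin{equation}\label{goal}
|F(x)-\Phi(x)|\leq CQ(x),\qquad Q(x):=\la(1+|x|)^{-k}+\la^{5/4}.
\end{equation}

\subsection{A first order expansion}
Group the blocks as in Section \ref{Group}, now with $m=\lceil N^{1/4}\rceil$. By \eqref{sizes}, $1/m\leq C\la^{1/2}$ and $m/N\leq C\la^{3/2}$. Define
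$$
G(x)=\Phi(x)+\sum_{\nu=1}^m\big(\bbE\Phi(x-W_\nu)-\bbE\Phi(x-s_\nu Z)\big).
$$
This is the distribution function of a signed measure of total mass one, whose Fourier transform is $\psi(t)=e^{-t^2/2}(1+\sum_\nu\Delta_\nu(t))$. Let $T=c_*/\la$.

\begin{lemma}\label{Exp}
(i) $|G(x)-\Phi(x)|\leq C\la(1+|x|)^{-k}$ for all $x$.
\vskip0.1cm
(ii) $\int_{-T}^T|\varphi(t)-\psi(t)|\,|t|^{-1}dt\leq C\la^{5/4}$.
\end{lemma}

\begin{proof}
(i) For $|x|\leq1$ apply Proposition \ref{Smooth} to $h(y)=\Phi(x-y)$ on each $I_\nu$, and sum. For $x<-1$ write $h=h(1-\chi_x)+h\chi_x$. The first part is supported on $|y|\leq|x|/2$, where $h$ and its first three derivatives are $O(|x|^{-k})$. Hence $[h(1-\chi_x)]\leq C|x|^{-k}$. The second part lies between $0$ and $\chi_x$. Applying Proposition \ref{Smooth} to $h(1-\chi_x)$ and to $\chi_x$, we get
$$
|\bbE h(W_\nu)-\bbE h(s_\nu Z)|\leq C\la_{I_\nu}|x|^{-k}+2\bbE\chi_x(s_\nu Z).
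$$
Here $\bbE\chi_x(s_\nu Z)\leq C(s_\nu/|x|)^{2k}\leq Cm^{-3}|x|^{-k}$. Sum over $\nu$ and use $m^{-2}\leq C\la$. For $x>1$ argue in the same way with $1-h$.

(ii) We have
$$
\prod_\nu\varphi_\nu-\prod_\nu\gamma_\nu=\sum_\nu\Delta_\nu P_\nu,\qquad P_\nu=\prod_{l<\nu}\varphi_l\prod_{l>\nu}\gamma_l.
$$
All the factors of $P_\nu$ have modulus at most one. Therefore, by \eqref{group},
$$
\big|P_\nu-e^{-t^2/2}\big|\leq\sum_l|\Delta_l|+t^2\Big|\sum_{l\neq\nu}s_l^2-1\Big|\leq C\la|t|^3+C\la^{1/2}t^2.
$$
By \eqref{group} again, both $|\varphi-\prod\varphi_\nu|$ and $|\prod\gamma_\nu-e^{-t^2/2}|$ are at most $C\la^{3/2}t^2$. Altogether,
$$
|\varphi(t)-\psi(t)|\leq C\la^{3/2}(t^2+t^6).
$$
So the range $|t|\leq\la^{-1/24}$ contributes $O(\la^{5/4})$ to the integral. On the rest of $[-T,T]$ we have $|\varphi(t)|+|\psi(t)|\leq Ce^{-c|t|}$, by Proposition \ref{Decay} and \eqref{group}. This contributes $O(\exp(-c\la^{-1/24}))=O(\la^{5/4})$.
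\end{proof}

\subsection{Completing the proof}
Let $\xi$ be independent of $W$, with all moments finite and with characteristic function vanishing outside $[-1,1]$. For its density one can take a multiple of $|\hat g|^2$, where $g\neq0$ is smooth and supported in $[-\frac12,\frac12]$. Put $F_T(x)=\bbE F(x-\xi/T)$ and $G_T(x)=\bbE G(x-\xi/T)$. By Fourier inversion and Lemma \ref{Exp} (ii), $\sup|F_T-G_T|\leq C\la^{5/4}$. Since $1/T=\la/c_*$ and $\la<1$, for all real $x$ and $z$ we have
\begin{equation}\label{shift}
Q(x+z/T)\leq C(1+|z|)^kQ(x),\qquad|\Phi(x+z/T)-\Phi(x)|\leq C(1+|z|)^{k+1}Q(x).
\end{equation}
Together with Lemma \ref{Exp} (i), this gives $|G_T-\Phi|\leq CQ$. Hence
\begin{equation}\label{smoothed}
|F_T(x)-\Phi(x)|\leq CQ(x).
\end{equation}

It remains to remove $\xi$. Fix $z_0$ with $\bbP(|\xi|<z_0-1)\geq1/2$. As $F_T$ is the distribution function of $W+\xi/T$, \eqref{shift} and \eqref{smoothed} give
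$$
\bbP(|W-x|\leq1/T)\leq2\big(F_T(x+z_0/T)-F_T(x-z_0/T)\big)\leq CQ(x).
$$
Covering by intervals of length $2/T$ and using \eqref{shift} once more, we find that $\bbP(|W-x|\leq|z|/T)\leq C(1+|z|)^{k+1}Q(x)$ for every $z$. Thus
$$
|F(x)-F_T(x)|\leq\bbP(|W-x|\leq|\xi|/T)\leq CQ(x).
$$
With \eqref{smoothed} this proves \eqref{goal}, and hence Theorem \ref{Main}. \qed

\appendix
\section{A discussion of the assumptions in \cite{H1}}\label{App}
Theorem 2.21 of \cite{H1} requires Assumption 2.12 of that paper and one of its Assumptions 2.6, 2.7, 2.10 or 2.11. We check that each case is covered by Theorem \ref{BE}, with $k$ equal to the exponent $k_0$ there. When every finite exponent is allowed, Theorem \ref{BE} is applied to each of them. Recall that $\varpi_{\infty,1}\leq\varpi_{q,p}$ for all $q,p$.

\emph{Assumption 2.12 of \cite{H1}} offers two alternatives. The first is $\liminf\sig_n^2/n>0$. If $\sup_j\|f_j\|_k<\infty$, which is so whenever we use our Assumption \ref{A4}, then the latter holds with singletons as blocks. The second is a partition of $[0,n)$ into $O(\sig_n^2)$ intervals with variances in a fixed range $[A,2A]$, whose centered absolute $k_0$-th moments add up to $O(\sig_n^2)$. This also gives our Assumption \ref{A4}.

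\emph{Assumption 2.6 of \cite{H1}} concerns one sided functions with $\sup_j\|f_j\|_{j,\infty,s,\delta}<\infty$, and some $\varpi_{q,p}$ is assumed to decay exponentially. It implies our Assumption \ref{A1} with $a=\infty$. The rate is $\sig_n^{-1}$ in both theorems.

\emph{Assumption 2.10 of \cite{H1}} includes exponential decay of some $\varpi_{q,p}$ and $\sup_j\|f_j\|_{j,p,s,\delta}<\infty$, where $p>2k_0$. So our Assumption \ref{A1} holds with $a=p$. It also provides blocks, $O(\sig_n^2)$ of which meet $[0,n)$, such that the sums over their initial segments are bounded in $L^p$. This gives our Assumption \ref{A4}. The rate in \cite{H1} is $\sig_n^{-(1-u)}$ with some $u>0$, whereas we obtain $\sig_n^{-1}$.

\emph{Assumption 2.11 of \cite{H1}} includes $\varpi_{q,\infty}(r)\to0$ for some $q$. By interpolation, $\varpi_{2,2}\leq C\varpi_{\infty,\infty}^{1/2}\leq C\varpi_{q,\infty}^{1/2}$. It also bounds conditional moments, of order at least $k_0$, of $f_j$ and of its approximation errors. Taking expectations gives $\sup_j\|f_j\|_{j,k_0,k_0,\delta}<\infty$, so our Assumption \ref{A2} holds. The rate is $\sig_n^{-1}$ in both theorems.

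\emph{Assumption 2.7 of \cite{H1}}, with $\zeta\leq1$, implies our Assumption \ref{A3}, and the rates coincide. To see that some bound on $\zeta$ is necessary, let the $X_j$ be iid, bounded and centered with $\bbE X_0^3\neq0$, and let $f_j=(j+1)^4X_j$. Then $\sig_n\asymp n^{9/2}$, and all the other requirements hold with $\zeta=4$, $a=\infty$, $\ve=1/2$ and $k_0=6$. Part (iii) with $h(x)=x^3$ and $s=5$ would give $\bbE(S_n/\sig_n)^3=O(\sig_n^{-1/8})=O(n^{-9/16})$. However, this moment is of exact order $n^{-1/2}$.

\end{document}
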